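# The exact Feynman–Wilson gas of the Lund model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the partition function of the Lund fragmentation model as a single contour integral, valid for every energy and multiplicity and without any ordering in rapidity. From it we obtain the normalised high-energy limit and all multiplicity cumulants. The second virial coefficient is $\ln(bm_\perp^2)+\gamma_E$, so light particles attract and the massless gas is not ideal. We prove that a single monotonic curve in the parameter plane separates binomial from negative binomial fluctuations. They are binomial for every value of the Lund parameter $a$ if and only if $bm_\perp^2\ge e^{-\gamma_E}$. We also derive the exact multiplicity distribution of the vertices in a rapidity interval of any size.

## 1 Introduction

Following Feynman and Wilson [1], the particles produced in a high-energy collision may be regarded as a gas in rapidity. Andersson, Gustafson, Ringnér and Sutton [2] applied this picture to the Lund model [3,4]. They assumed that the particles are ordered in rapidity and replaced the fragmentation area by that below an average hyperbola. This gave an approximate partition function with two fitted constants, a repulsive equation of state and a nearly binomial multiplicity distribution. Their Monte Carlo study also showed that light particles make the distribution much wider.

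Several exact properties of the model are known. The total decay density grows as $s^a$, with $a$ fixed by the normalisation of the fragmentation function [3,4]. Andersson and Hu [5] treated two and three particles analytically and built up the states with at most six. Edén [6] computed the total density by Monte Carlo. Andersson and Söderberg [7] diagonalised the transition between neighbouring vertices. They found a series for the Stieltjes transform of the $n$-particle density, but left open the continuation needed to recover the density itself. Recently Menzo [8] treated energy conservation as a conditioned stochastic process, with a tower of effective approximations.

In this paper we obtain the $n$-particle density itself, and thereby remove both approximations and both constants of [2]. We then decide, for all values of the parameters, whether the multiplicity distribution in a large volume is narrower or wider than a Poissonian. The partition function of [2] always gives the first answer. We prove that the second holds below a critical mass, even without decays. As in [2], we consider a $q\bar q$ string without gluons.

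We first recall the gas analogy and then derive the partition function, the equation of state and the critical mass. After that we treat the vertices and finally the particles. The longer proofs are in the appendices.

## 2 The Feynman–Wilson gas

Let $Z_n$ be the weight of the $n$-particle states at squared energy $s$, with a fugacity $N$ for each particle. The grand partition function is $Z=\sum_nZ_n$, the multiplicity distribution is $Z_n/Z$, and the volume is $\ln s$. The pressure (in units of $kT$), the density and the scaled variance are

$$
P=\lim_{s\to\infty}\frac{\ln Z}{\ln s},\qquad R=\lim_{s\to\infty}\frac{\langle n\rangle}{\ln s},\qquad F=\lim_{s\to\infty}\frac{\mathrm{Var}\,n}{\langle n\rangle}. \tag{1}
$$

The member of the binomial family with the same mean and variance has the parameter $p=1-F$. As in [2], we call the fluctuations binomial if $F<1$ and negative binomial if $F>1$.

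For particles of transverse mass $m_\perp$ in a volume $\Delta y$, the results of [2] are

$$
Z_n\simeq\frac{(c_1\Delta y)^n}{n!}\,e^{-c_3n^2/\Delta y},\qquad P\simeq R+c_3R^2,\qquad c_3=c_2\,bm_\perp^2>0 . \tag{2}
$$

These are the formulas we shall replace.

## 3 The Lund model and the Feynman–Wilson gas

### 3.1 The Lund model

We use units in which the string tension and the area-law parameter $b$ equal one, and we put $\mu=bm_\perp^2>0$. There is a single particle species until section 5. Since $\Gamma$ denotes the squared proper time of a vertex, we write $\Gamma_E$ for Euler's function, $\psi$ for its logarithmic derivative and $\gamma_E$ for Euler's constant.

Let $u_j$ be the light-cone fraction of the particle of rank $j$. Before any approximation, the partition function defined in [2] is $Z_n=N^n s\,g_n(s)$, where

$$
g_n(s)=\int\prod_{j=1}^n\frac{du_j}{u_j}\;\delta\Big(1-\sum_j u_j\Big)\,\delta\Big(s-\sum_j\frac{\mu}{u_j}\Big)\,e^{-A},\qquad A=\mu\sum_{j\le k}\frac{u_k}{u_j}. \tag{3}
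$$

Far from the ends of a long string the process is iterative [3,4]. Each particle takes a fraction $z_j$ of the remaining light-cone momentum. The $z_j$ are independent, with density

$$
f(z)=\frac Nz(1-z)^ae^{-\mu/z},\qquad a>-1 . \tag{4}
$$

The vertices have light-cone coordinates $X_{\pm j}$ and $\Gamma_j=X_{+j}X_{-j}$, with

$$
X_{+j}=(1-z_j)X_{+,j-1},\qquad \Gamma_j=(1-z_j)(\Gamma_{j-1}+\mu/z_j). \tag{5}
$$

The left–right symmetry of the model [4] states that, for every $a>-1$ and every $\mu$, the Markov chain $\Gamma_j$ is reversible with respect to $H(\Gamma)=\Gamma^ae^{-\Gamma}/\Gamma_E(a+1)$.

We shall describe a step by any of the variables

$$
z,\qquad x=-\ln(1-z),\qquad t=\frac{1-z}{z}=\frac1{e^x-1},
$$

and define

$$
G(x)=\frac{e^{-\mu/z}}{z},\qquad \lambda(P)=\int_0^\infty dx\,e^{-Px}G(x)=e^{-\mu}\int_0^\infty dt\,\frac{t^{P-1}e^{-\mu t}}{(1+t)^{P}} . \tag{6}
$$

The normalisation of Eq.(4) then reads $N\lambda(a+1)=1$. In terms of Tricomi's function $U$ and the Laguerre polynomials $L_k$ [9],

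$$
\lambda(P)=e^{-\mu}\,\Gamma_E(P)\,U(P,1,\mu)=e^{-\mu}\sum_{k\ge0}\frac{L_k(\mu)}{P+k}. \tag{7}
$$

The series follows from the generating function of the $L_k$, and it continues $\lambda$ to complex $P$. For integer $P$ these are, up to normalisation, the eigenvalues found in [7].

For $P>0$ the step distribution $e^{-Px}G(x)/\lambda(P)$ has mean and variance

$$
\bar x=-\partial_P\ln\lambda,\qquad \sigma^2=\partial_P^2\ln\lambda . \tag{8}
$$

### 3.2 The partition function at finite energy

We start from the cluster factorisation of [4]. For $n$ successive steps put $\zeta_j=z_j\prod_{i<j}(1-z_i)$, $z=\sum_j\zeta_j$ and $u_j=\zeta_j/z$. The value of $x$ belonging to $z$ is then $\sum_jx_j$. Since $1/z_j=(1-z+\sum_{k\ge j}\zeta_k)/\zeta_j$, we have

$$
\sum_j\frac\mu{z_j}=A+t\sum_j\frac{\mu}{u_j},\qquad \prod_j\frac{dz_j}{z_j}=\frac{dz}z\,\delta\Big(1-\sum_j u_j\Big)\prod_j\frac{du_j}{u_j}.
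$$

Integrating $\prod_j e^{-\mu/z_j}dz_j/z_j$ at fixed $z$ gives

$$
\int_0^\infty ds\,e^{-st}g_n(s)=\frac{G^{*n}(x)}{1+t}, \tag{9}
$$

where $G^{*n}$ is the $n$-fold convolution in $x$.

To invert this we introduce the Kummer function $E(P,s)={}_1F_1(1-P;1;-s)$. Term-by-term integration for $t>1$ shows that

$$
\int_0^\infty ds\,e^{-st}E(P,s)=\frac{(1+1/t)^P}{1+t}=\frac{e^{Px}}{1+t}. \tag{10}
$$

Now $G^{*n}$ is a superposition of the exponentials $e^{Px}$ with coefficients $\lambda(P)^n$, and we are led to

$$
\boxed{\;Z_n(s)=\frac{s}{2\pi i}\int_C dP\,\big[N\lambda(P)\big]^n\,{}_1F_1(1-P;1;-s)\;} \tag{11}
$$

The contour $C=C(c,T)$ consists of three straight pieces, running from $-\infty-iT$ through $c-iT$ and $c+iT$ to $-\infty+iT$. Any $c>0$ and $T\ge1$ may be used.

We prove Eq.(11) in appendix A. The integral converges absolutely for $n\ge5$. For $n\le4$ it is understood as a distribution in $s$: one divides the integrand by $P$, which makes it absolutely convergent, and applies $\mathcal D=\partial_s\,s\,(\partial_s+1)$ to the integral. This is the same formula, because $\mathcal DE=PE$.

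Thus, although every pair of particles interacts in Eq.(3), the multiplicity enters only as a power. This is the structure familiar from gases with nearest-neighbour forces and from multiperipheral models [10].

### 3.3 The partition function for large volumes

For large $s$, and uniformly for bounded $P$, we have [9]

$$
sE(P,s)=s^P\left[1/\Gamma_E(P)+O(1/s)\right]. \tag{12}
$$

The sum over $n$ in Eq.(11) is geometric. Its leading pole is at the positive root of $N\lambda(P)=1$, that is at $P=a+1$, and has residue $1/\bar x$. We show in appendix A that, for some $\epsilon>0$,

$$
Z=\frac{s^{P}}{\bar x\,\Gamma_E(P)}\left[1+O(s^{-\epsilon})\right], \tag{13}
$$

uniformly for $N$ in a complex neighbourhood of any positive value. The exponent is the known one. The prefactor fixes the normalisation of the asymptote seen numerically in [6].

Because of the uniformity we may differentiate $\ln Z$ with respect to $\ln N$. Since $d\ln N=\bar x\,dP$, we obtain

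$$
R=\frac1{\bar x},\qquad F=\frac{dR}{dP}=\frac{\sigma^2}{\bar x^2}, \tag{14}
$$

and all the cumulants of the total multiplicity, including their constant terms:

$$
\kappa_r=(R\,\partial_P)^r\left[P\ln s+\ln R-\ln\Gamma_E(P)\right]+O(s^{-\epsilon}). \tag{15}
$$

In particular $\langle n\rangle=R[\ln s-\psi(P)]+F+O(s^{-\epsilon})$.

We can also keep the multiplicity fixed. Choose any $P>0$ and write $\ln s=n\bar x+\xi\sqrt n$. For $n\to\infty$ with $\xi$ bounded, appendix A gives

$$
Z_n=\frac{[N\lambda(P)]^n\,s^P}{\Gamma_E(P)\sqrt{2\pi n\sigma^2}}\left[e^{-\xi^2/2\sigma^2}+o(1)\right]. \tag{16}
$$

With $\xi=0$, so that $R(P)=n/\ln s$, this is the asymptotically exact replacement for $Z_n$ in Eq.(2).

### 3.4 The equation of state

Equations (8) and (14) give the equation of state at all densities,

$$
\frac1R=-\frac{\partial}{\partial P}\ln\big[\Gamma_E(P)\,U(P,1,\mu)\big]. \tag{17}
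$$

This relation is implicit in the known condition $N\lambda(a+1)=1$. We now compare it with Eq.(2).

For small $P$, dropping the factor $(1+t)^{-P}$ in Eq.(6) changes the integral by $O(P)$. Therefore

$$
e^\mu\lambda=\Gamma_E(P)\mu^{-P}+O(P)=\frac1P-B+O(P),\qquad B=\ln\mu+\gamma_E . \tag{18}
$$

Since $P\lambda$ is analytic and non-zero at $P=0$, the virial series converges for small $R$. It begins

$$
P=R+BR^2+O(R^3),\qquad F=1-2BR+O(R^2). \tag{19}
$$

The second virial coefficient is thus logarithmic in the mass, and it is negative for $\mu<e^{-\gamma_E}\simeq0.561$. The attraction has a simple interpretation. Light neighbours in rank can exchange their rapidity order at little cost in area, and this phase space is lost when ordering is assumed.

For large $P$ put $x=v\sqrt{\mu/P}$. The step distribution is then proportional to $\exp[-\sqrt{\mu P}(v+1/v)]\,dv/v$ times $(x/z)\,e^{-\mu(1/z-1/x)}$. The last factor is bounded below and grows at most linearly in $x$. The distribution therefore concentrates at $v=1$, and

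$$
P\sim\mu R^2\qquad(R\to\infty). \tag{20}
$$

The term $c_3R^2$ in Eq.(2), with $c_2=1$, is hence the correct leading term for a *dense* gas. As $B<\mu$ for all $\mu$, no choice of $c_3$ describes both limits.

At fixed $P$ we have $\bar x\to0$ as $\mu\to0$ (appendix B). At fixed density the pressure therefore tends to zero in the massless limit, and not to the ideal-gas value $R$.

### 3.5 Binomial and negative binomial fluctuations

The sign of $B$ determines the character of the fluctuations only in a dilute gas. In general $F<1$ is equivalent to $\partial_P^2(1/\lambda)>0$. This does not follow from the known logarithmic convexity of $\Gamma_EU$ [11], which says only that $F>0$. We prove the following statements in appendices B and C.

1. For every $a>-1$, $F$ decreases strictly from $\infty$ to $0$ as $\mu$ increases from $0$ to $\infty$.
2. If $\mu\ge e^{-\gamma_E}$, then $F<1$ for every $a>-1$. If $\mu<e^{-\gamma_E}$, then $F=1$ at exactly one value of $a$, with $F>1$ below it and $F<1$ above it.

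By the first statement there is a unique critical value $\mu_c(a)$ at which $F=1$, and

$$
\boxed{\;\text{binomial for }\ bm_\perp^2>\mu_c(a),\qquad\text{negative binomial for }\ bm_\perp^2<\mu_c(a).\;} \tag{21}
$$

By the second, $F<1$ at the point $(a',\mu_c(a))$ whenever $a'>a$, so $\mu_c$ is strictly decreasing. The second statement also shows that its range is the whole interval $(0,e^{-\gamma_E})$. Hence $\mu_c$ falls continuously from $e^{-\gamma_E}$ at $a\to-1$ to zero at $a\to\infty$.

Numerical values follow from a few terms of the series [9]

$$
e^\mu\lambda=\sum_{k\ge0}\frac{(P)_k\,\mu^k}{k!^2}\left[2\psi(k+1)-\psi(P+k)-\ln\mu\right],
$$

where $(P)_k=P(P+1)\cdots(P+k-1)$. The reference parameters of [2] are $a=0.3$, $b=0.58\ \mathrm{GeV}^{-2}$ and $m=0.8$ GeV. Summing the series by hand, we find $R\simeq1.17$ and $F\simeq0.71$, while $B\simeq-0.41$. The fluctuations at this point are binomial although the second virial coefficient is attractive.

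For the same $a$ we find $F\simeq1.05$ at $\mu=0.15$ and $F\simeq1.00$ at $\mu=0.17$. The critical transverse mass is thus about $0.54$ GeV, between the masses of the pion and the $\rho$.

## 4 The vertex distributions

### 4.1 The distribution in rapidity

We next consider the probability $\mathcal P_n(\Delta y)$ of finding $n$ vertices in a central interval $\Delta y$ of an infinitely long string. In [2] this was obtained from JETSET. Here $P=a+1$.

The vertex rapidities $y_j=\ln X_{+j}-\frac12\ln\Gamma_j$ decrease with $j$. Their separations are correlated through the $\Gamma_j$:

$$
D_r\equiv y_0-y_r=x_1+\dots+x_r+\tfrac12\ln(\Gamma_r/\Gamma_0). \tag{22}
$$

We compute $\phi_r=\langle e^{-\theta D_r}\rangle$ for $\theta>0$ by extending the diagonalisation of [7] to a continuous index. Define

$$
(\mathcal Th)(\Gamma)=\int_0^1dz\,f(z)(1-z)^\theta\,h\big((1-z)(\Gamma+\mu/z)\big),\qquad
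(h_1,h_2)=\int_0^\infty d\Gamma\,H(\Gamma)\,\Gamma^\theta h_1h_2 .
$$

Then Eq.(22) gives $\phi_r=(h,\mathcal T^rh)$ with $h=\Gamma^{-\theta/2}$, and $(h,h)=1$.

Up to a constant, $\mathcal T$ is the transition operator of the Lund chain with $a$ replaced by $a+\theta$. It is therefore bounded and, by left–right symmetry, self-adjoint. It maps a polynomial of degree $k$ to another such polynomial, multiplying the leading coefficient by

$$
\rho_k=\lambda(P+\theta+k)/\lambda(P). \tag{23}
$$

Its eigenfunctions are consequently the orthogonal polynomials $L_k^{(a+\theta)}$, which are complete, and its eigenvalues are the $\rho_k$.

The squared norm of $L_k^{(\alpha)}$ with weight $\Gamma^\alpha e^{-\Gamma}$ is $\Gamma_E(\alpha+k+1)/k!$. Rodrigues' formula gives

$$
\int_0^\infty d\Gamma\,\Gamma^{\beta-1}e^{-\Gamma}L_k^{(\alpha)}(\Gamma)=\Gamma_E(\beta)\,\frac{(\alpha-\beta+1)_k}{k!}.
$$

Using these with $\alpha=a+\theta$ and $\beta=P+\theta/2$, we obtain

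$$
\phi_r=\sum_{k\ge0}w_k\rho_k^r,\qquad w_k=\frac{\big[\Gamma_E(P+\theta/2)\,(\theta/2)_k\big]^2}{k!\,\Gamma_E(P)\,\Gamma_E(P+\theta+k)},\qquad\sum_kw_k=1 . \tag{24}
$$

We pass from separations to counts by the Palm–Khinchin argument [12]. The interval contains at least $r$ vertices precisely when one of its vertices has exactly $r-1$ others between itself and the lower edge. That vertex is unique, so

$$
\sum_{n\ge r}\mathcal P_n(\Delta y)=R\int_0^{\Delta y}dl\;\mathrm{Prob}(D_{r-1}\le l<D_r).
$$

The Laplace transform of the right-hand side is $R(\phi_{r-1}-\phi_r)/\theta^2$. Taking differences gives, for $n\ge1$,

$$
\int_0^\infty d\Delta y\;e^{-\theta\Delta y}\,\mathcal P_n(\Delta y)=\frac R{\theta^2}\sum_{k\ge0}w_k\,(1-\rho_k)^2\rho_k^{\,n-1}. \tag{25}
$$

With $\mathcal P_0$ fixed by normalisation, this determines the distribution exactly for every $\Delta y$. It covers the intermediate intervals for which the bin model of [2] makes no prediction.

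### 4.2 The distribution in proper time

The fits in [2] indicated that, at fixed multiplicity, the distribution in $\Gamma$ depends only on the density, with a tail governed by $b$ alone. We now derive the corresponding statement for a whole string at large volume.

Take total light-cone momenta $(1,s)$. A vertex at $(X_+,X_-)$ divides the string into two clusters with $s_1=X_--\Gamma$ and $s_2=sX_+-\Gamma$. The area in Eq.(3) divides as $A=A_1+A_2+\Gamma$, as noted in [5]. In the $n$-particle state the $k$th vertex therefore has the distribution

$$
\frac{g_k(s_1)\,g_{n-k}(s_2)}{g_n(s)}\,e^{-\Gamma}\,d\Gamma\,d\ln X_- .
$$

Let $n\to\infty$ with $n/\ln s=R$ fixed and $k/n\to\alpha\in(0,1)$. Take $P=P(R)$ from Eq.(17) and put $\ln X_-=k\bar x+\xi\sqrt n$. At fixed $\Gamma$ and $\xi$ we have $s_1s_2/s\to\Gamma$, and Eq.(16) applies to all three factors.

The density in $(\Gamma,\xi)$ then converges pointwise to a normalised Gaussian in $\xi$, of variance $\alpha(1-\alpha)\sigma^2$, multiplied by

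$$
H_R(\Gamma)=\frac{\Gamma^{P(R)-1}e^{-\Gamma}}{\Gamma_E(P(R))}. \tag{26}
$$

The limit has total probability one, so by Scheffé's lemma the distribution of $\Gamma$ converges to $H_R$. Selecting a density thus replaces $a$ by $P(R)-1$ and leaves $b$ unchanged. The power of $\Gamma$ measures the pressure of the gas.

## 5 The particle distributions

We now allow finitely many transverse masses $\mu_i$. At each step the mass is chosen independently with probability $\pi_i$, and $f$ is normalised for each mass. The steps remain independent and $H$ remains invariant. We define $R$ and $F$ by $R=1/\bar x$ and $F=\sigma^2/\bar x^2$, using the moments of the mixed step distribution.

We first show that $F$ also governs the particles in a central interval, although they are not ordered in rapidity. The points $\ell_j=\ln X_{+j}$ form a stationary renewal process. Their number in an interval $\Delta y$ has mean $R\Delta y$ and variance $FR\Delta y+O(1)$ [12]. The vertices and the particles lie at rapidities $\ell_j+\eta_j$, with $\eta_j=-\frac12\ln\Gamma_j$ and $\eta_j=\ln(z_{j+1}/m_{\perp,j+1})$ respectively. In both cases all moments of $\eta_j$ are finite.

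Put one edge of the interval at zero and label the points so that $\ell_1<0\le\ell_0$. This labelling weights the independent steps by $Rx_1$. By the Cauchy–Schwarz inequality, the moments of $\eta_j$ remain bounded uniformly in $j$.

Point $j$ can be moved across the edge only if $|\eta_j|\ge|j|\bar x/2$ or $|\ell_j|\le|j|\bar x/2$. The first probability falls faster than any power of $|j|$. The second falls exponentially, since $|\ell_j|$ exceeds a sum of $|j|-1$ independent steps. By Minkowski's inequality, the number of points that cross an edge has a finite second moment, independent of $\Delta y$.

The standard deviation of the count therefore changes by $O(1)$. For vertices and for primary particles alike,

$$
\langle n\rangle=R\,\Delta y,\qquad \frac{\mathrm{Var}\,n}{\langle n\rangle}=F+O(\Delta y^{-1/2}). \tag{27}
$$

For a single mass the criterion (21) thus holds for both. The smearing from vertices to particles does not affect the limiting width.

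Next we compare different mass spectra at fixed $a$. For a single species, $\langle x^2\rangle=\Phi(\bar x)$ is a strictly convex function of $\bar x$ as $\mu$ varies (appendix B). For two or more distinct masses, Jensen's inequality gives

$$
1+F=R^2\sum_i\pi_i\,\Phi(\bar x_i)>R^2\,\Phi(1/R). \tag{28}
$$

Every mixture is therefore wider than the single-mass gas of the same density. In particular, no spectrum gives binomial fluctuations once $R$ exceeds the density of the single-mass gas at $\mu_c(a)$. For $a=0.3$ this limit is about $1.5$ primary particles per unit rapidity.

Finally, let each particle of a single species decay independently into a bounded number $\nu$ of products, with bounded rapidity shifts. The edge argument is unchanged, and the variance of a random sum gives

$$
F_{\rm final}=\langle\nu\rangle F+\frac{\mathrm{Var}\,\nu}{\langle\nu\rangle}.
$$

Two-body decays turn the value $F\simeq0.71$ of section 3.5 into $F_{\rm final}\simeq1.4$. This is the same change to negative binomial fluctuations as was observed after decays in [2].

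## 6 Conclusions

For a single particle species, the Lund partition function is given at all energies and multiplicities by Eq.(11). It yields the normalised high-energy limit, all multiplicity cumulants and the proper-time distribution at fixed density, without fitted constants. The vertex multiplicity in a finite rapidity interval is given by Eq.(25).

The quadratic pressure term of [2] describes the dense gas. The dilute gas has the virial coefficient $\ln(bm_\perp^2)+\gamma_E$, which can take either sign. The scaled variance decreases strictly with the mass. It passes through the Poisson value on a single curve, which decreases with $a$ and starts at $bm_\perp^2=e^{-\gamma_E}$. A spread of masses at fixed density always increases the variance.

We have not treated gluon emission, nor the correlations between neighbouring transverse masses that arise from shared flavour and transverse momentum.

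## Appendix A: The contour integral

**Two estimates.** For fixed $\mu>0$, Fejér's formula gives $L_k(\mu)=O(k^{-1/4})$ [13], so the series in Eq.(7) converges absolutely. Split it at $k=|P|/2$ and $k=2|P|$. For large $P$ at distance at least one from the negative real axis, this gives

$$
\lambda(P)=O\big(|P|^{-1/4}\ln|P|\big). \tag{29}
$$

For $\mathrm{Re}\,P\le c$ and $|\mathrm{Im}\,P|\le T$ we also have

$$
|E(P,s)|\le \text{const}\cdot\ln(2+|P|)\times\begin{cases}s^{c-1},&s\ge2,\\ \ln(2+1/s),&s<2.\end{cases} \tag{30}
$$

To see this, invert Eq.(10):

$$
E(P,s)=\frac1{2\pi i}\int\frac{dt}{1+t}\,e^{st}(1+1/t)^P .
$$

The path comes from $-\infty$, encircles the cut $[-1,0]$ and returns. Put $Y=2+|P|$ and $\delta=\min(1/s,1/2)$. Let the path run from $-\infty-iY$ to $-\frac12-iY$, up to the cut, and along its lower side to $-\delta$. It then goes round $|t|=\delta$ and returns along the mirror image.

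On the horizontal rays $|P\ln(1+1/t)|\le2$, so they contribute $O(e^{-s/2}\ln(2+1/s))$. Elsewhere $|1+1/t|\ge1$, and hence $|(1+1/t)^P|\le e^{\pi T}|1+1/t|^c$. The vertical pieces then contribute $O(e^{-s/2}\ln Y)$. The remainder is $O(s^{c-1})$ for $s\ge2$ and $O(1)$ otherwise. This proves Eq.(30).

**Proof of Eq.(11).** Let $n\ge5$. By Eqs.(29) and (30), the integral $\frac1{2\pi i}\int_C\lambda^nE\,dP$ converges absolutely, and its Laplace transform in $s$ may be taken under the integral sign. By Eq.(10) the result is

$$
\frac1{1+t}\,\frac1{2\pi i}\int_C dP\,\lambda(P)^ne^{Px}.
$$

By Eq.(29) we may open $C$ into the line $\mathrm{Re}\,P=c$. The expression is then $G^{*n}(x)/(1+t)$ by Laplace inversion in $x$. Equation (9) and the uniqueness of Laplace transforms give Eq.(11).

For any $n\ge1$ the same argument, with $\lambda^n/P$ in place of $\lambda^n$, gives $(1+t)^{-1}\int_0^xG^{*n}$. On Laplace transforms $\mathcal D$ acts as $-t\,\partial_t(1+t)$. Since $dx/dt=-1/[t(1+t)]$, applying it reproduces Eq.(9).

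**The terms $n\le4$.** Separating the first particle in Eq.(3) gives the recursion [5]

$$
g_{n+1}(s)=\int_0^1\frac{du}u\,e^{-\mu/u}g_n\big((1-u)(s-\mu/u)\big)\le2\int_0^{s_-}\frac{g_n(s')\,ds'}{\sqrt{(s_+-s')(s_--s')}},
$$

where $s_\pm=(\sqrt s\pm\sqrt\mu)^2$. We have $g_1=e^{-\mu}\delta(s-\mu)$, and each $g_n$ has finite integral over bounded intervals by Eq.(9). Splitting the integral at $s'=s/2$, we find by induction that $sg_n=O(\ln^{n-2}s)$ for $n\ge2$. The terms $n\le4$ are therefore negligible in Eq.(13).

**Proof of Eq.(13).** Fix $N_0>0$, and let $P_0>0$ solve $N_0\lambda(P_0)=1$. This root is unique and simple, because $\lambda$ falls from $\infty$ to $0$ with negative derivative. Since $G$ is a positive density, $|N_0\lambda(P)|<1$ for $\mathrm{Re}\,P\ge P_0$, $P\ne P_0$.

Take $c>P_0$, and choose $T$ so that $|N_0\lambda|\le\frac12$ for $|\mathrm{Im}\,P|\ge T$. For small enough $\epsilon<\min(1,P_0/2)$, the closed rectangle $P_0-2\epsilon\le\mathrm{Re}\,P\le c$, $|\mathrm{Im}\,P|\le T$ contains no other root. By Rouché's theorem, for complex $N$ near $N_0$ it contains exactly one root $P(N)$, and $|P(N)-P_0|<\epsilon$.

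We sum the geometric series on $C(c,T)$ and move the vertical piece to the left:

$$
\sum_{n\ge5}Z_n=\frac{sE(P(N),s)}{\bar x(P(N))}+\frac s{2\pi i}\int_{C(P_0-2\epsilon,\,T)}dP\,\frac{(N\lambda)^5}{1-N\lambda}\,E(P,s).
$$

The last term is $O(s^{P_0-2\epsilon})$, uniformly in $N$, by Eqs.(29) and (30). Equation (12) now gives Eq.(13).

**Proof of Eq.(16).** Use the contour $C(P,T)$, with $T$ so large that $|\lambda|\le\lambda(P)/2$ on the horizontal rays. Their relative contribution is then exponentially small in $n$.

On the vertical piece, $\lambda(P+i\omega)/\lambda(P)$ is the characteristic function of a density with finite variance. Its modulus is therefore at most $e^{-\text{const}\cdot\omega^2}$ for $|\omega|\le T$. Put $\omega=v/\sqrt n$ and use Eq.(12). By dominated convergence,

$$
\frac{\sqrt n\,Z_n}{[N\lambda(P)]^ns^P}=\frac1{2\pi\,\Gamma_E(P)}\int_{-\infty}^\infty dv\,e^{iv\xi-\sigma^2v^2/2}+o(1),
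$$

which is Eq.(16).

## Appendix B: The dependence of the width on the mass

Fix $P>0$. Put $\mu=r^2$ and $u(r)=\sqrt r\,e^{\mu/2}\lambda>0$, and let primes denote derivatives with respect to $r$. Kummer's equation for $U$ becomes the radial oscillator equation (cf. [7])

$$
u''=Qu,\qquad Q=r^2+4P-2-\frac1{4r^2}. \tag{31}
$$

By Eq.(6), $u$ and its derivatives in $r$ and $P$ fall off as Gaussians at large $r$. The function $u^2(\ln u)''=Qu^2-u'^2$ has derivative $Q'u^2>0$ and vanishes at infinity. It is therefore negative, and $\ln u$ is concave.

Differentiating Eq.(31) with respect to $P$ and using $\bar x=-\partial_P\ln u$ gives $(u^2\bar x')'=-4u^2$. With $I(r)=\int_r^\infty u^2$ we obtain

$$
\bar x'(r)=\frac{4I(r)}{u(r)^2}=4\int_0^\infty dv\,\frac{u(r+v)^2}{u(r)^2}. \tag{32}
$$

Thus $\bar x'$ is positive. It is also decreasing, by the concavity of $\ln u$. Since $(\ln I)'=-4/\bar x'$, the function $\ln I$ is concave as well.

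As $\mu\to0$, $\lambda$ diverges while $-\partial_P\lambda\to\int_0^\infty dx\,xe^{-Px}/(1-e^{-x})$ stays finite, so $\bar x\to0$. As $\mu\to\infty$, the weight in Eq.(6) concentrates at $t\to0$, so $\bar x\to\infty$. We may therefore use $\bar x\in(0,\infty)$ as the independent variable.

Now apply $\sigma^2=-\partial_P\bar x$ to Eq.(32), divide by $\bar x'$ and integrate by parts:

$$
\frac{d\sigma^2}{d\bar x}=\frac2{I(r)}\int_r^\infty d\rho\,u(\rho)^2\,[\bar x(\rho)-\bar x(r)]=2\int_0^\infty dv\,\frac{I(r+v)}{I(r)}\,\bar x'(r+v). \tag{33}
$$

Both factors in the last integrand decrease with $r$. So $\sigma^2$ is a positive concave function of $\bar x$ on $(0,\infty)$, and $\sigma^2/\bar x$ is non-increasing. It follows that $F=(\sigma^2/\bar x)/\bar x$ decreases strictly from $\infty$ to $0$. This is statement 1.

The first form of Eq.(33) also gives, for $\Phi=\sigma^2+\bar x^2$,

$$
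\frac{d\Phi}{d\bar x}=\frac2{I(r)}\int_r^\infty d\rho\,u(\rho)^2\,\bar x(\rho).
$$

This is twice the average of a strictly increasing function over $\rho>r$, and so it increases strictly with $r$. Hence $\Phi$ is strictly convex, as used in Eq.(28).

## Appendix C: The dependence of the width on $a$

Fix $\mu$. We write $1-F$, up to a positive factor, as a Laplace transform in $P$ and count the sign changes of the integrand. This is the variation-diminishing method [14].

The sign of $1-F$ is that of

$$
J(P)=2(\partial_P\lambda)^2-\lambda\,\partial_P^2\lambda=\iint dx_1dx_2\,e^{-P(x_1+x_2)}G(x_1)G(x_2)\Big[2x_1x_2-\tfrac12(x_1^2+x_2^2)\Big].
$$

By symmetry we may take $x_1=w+v$ and $x_2=w-v$ with $0<v<w$. The bracket is then $w^2-3v^2$. Introduce

$$
q=1+t_1+t_2=\frac{1-e^{-2w}}{z_1z_2}=\frac{\sinh w}{\cosh w-\cosh v},
$$

which increases from $q_0=\coth(w/2)$ to infinity with $v$. We obtain

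$$
J=4e^{-\mu}\int_0^\infty dw\,\frac{e^{-2Pw}}{1-e^{-2w}}\,K(w), \tag{34}
$$

$$
K(w)=\int_0^wdv\,(w^2-3v^2)\,qe^{-\mu q}=\int_{q_0}^\infty dq\,h(q,w)\,(\mu q-1)e^{-\mu q}, \tag{35}
$$

where $h=v(w^2-v^2)$ and we have integrated by parts. So $K$ has the sign of $\mu\bar q(w)-1$, where $\bar q$ is the mean of $q$ with the positive weight $he^{-\mu q}$.

**The mean $\bar q$ decreases strictly with $w$.** From $\cosh v=\cosh w-q^{-1}\sinh w$ we find

$$
\frac{\sinh^2v}{\sinh^2w}=1+\frac1{q^2}-\frac2q\coth w,\qquad t_2-t_1=q\,\frac{\sinh v}{\sinh w}.
$$

At fixed $q$, therefore, $\sinh v/\sinh w$, $v$ and $t_2-t_1$ all increase with $w$, while $t_1+t_2$ is constant.

Let $\chi(t)=1/x=1/\ln(1+1/t)$. We have $q\,\partial_qv=1/(t_2-t_1)$ and $\partial_v\ln h=1/v-(1/x_2-1/x_1)$. Hence

$$
q\,\partial_q\ln h=\frac1{v\,(t_2-t_1)}-\frac{\chi(t_2)-\chi(t_1)}{t_2-t_1}. \tag{36}
$$

The first term decreases with $w$. The subtracted term is the average of $\chi'$ over an interval with fixed centre and growing length. From $\chi(t)=\int_0^1d\alpha\;t^\alpha(1+t)^{1-\alpha}$ we get

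$$
\chi''(t)=-\int_0^1d\alpha\,\alpha(1-\alpha)\,t^{\alpha-2}(1+t)^{-1-\alpha},
$$

which increases with $t$. So $\chi'$ is convex, and its average increases with the length of the interval. The right-hand side of Eq.(36) thus decreases with $w$.

For $w<w'$, the ratio $h(q,w)/h(q,w')$ consequently increases with $q$ above $q_0(w)$. Between $q_0(w')$ and $q_0(w)$ the weight for $w$ is zero. The weight for $w$ is thus that for $w'$ multiplied by a non-constant increasing function, and $\bar q(w)>\bar q(w')$.

**The two limits.** As $w\to0$ we have $\bar q\ge q_0\to\infty$, so $K>0$ for small $w$.

As $w\to\infty$ at fixed $q$, we have $t_1\to0$ and $h/2w^2\to x(q)=\ln[q/(q-1)]$. Since $t_2\ge(q-1)/2$, we also have $h/2w^2\le x_2\le\ln[1+2/(q-1)]$, and dominated convergence applies. Using $qe^{-\mu q}=G(x(q))$ and Eq.(18),

$$
\frac{K(w)}{2w^2}\to\int_0^\infty dx\,x\,\frac{dG}{dx}=\int_0^\infty dx\,\big[e^{-\mu}-G(x)\big]=e^{-\mu}B .
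$$

The total weight divided by $2w^2$ has a finite positive limit. Thus $\mu\bar q-1$ decreases strictly from $+\infty$ to a limit with the sign of $B$.

**Conclusion.** If $B\ge0$, then $K>0$ everywhere, and $F<1$ for every $P$.

If $B<0$, then $K$ changes sign exactly once, from positive to negative, at some $w_0$. By Eq.(34),

$$
\partial_P\big[e^{2Pw_0}J\big]=8e^{-\mu}\int_0^\infty dw\,\frac{e^{2P(w_0-w)}}{1-e^{-2w}}\,(w_0-w)K(w)>0 .
$$

The function $e^{2Pw_0}J$ is negative for small $P$, by Eq.(19). It tends to $+\infty$ for large $P$, through the region $w<w_0$. It therefore has exactly one zero, with $F>1$ below it and $F<1$ above it. This is statement 2.

## References

[1] K.G. Wilson, in *Proc. Fourteenth Scottish Universities Summer School in Physics*, eds R.L. Crawford and R. Jennings (Academic Press, 1974).

[2] B. Andersson, G. Gustafson, M. Ringnér and P.J. Sutton, *Eur. Phys. J.* **C7**, 251 (1999), hep-ph/9808436.

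[3] B. Andersson, G. Gustafson, G. Ingelman and T. Sjöstrand, *Phys. Rep.* **97**, 31 (1983); B. Andersson, *The Lund Model* (Cambridge University Press, 1998).

[4] B. Andersson, G. Gustafson and B. Söderberg, *Z. Phys.* **C20**, 317 (1983).

[5] B. Andersson and H. Hu, "Few-body states in Lund string fragmentation model", hep-ph/9910285.

[6] P. Edén, "On energy conservation in Lund string fragmentation", hep-ph/0004132.

[7] B. Andersson and F. Söderberg, "The diagonalisation of the Lund fragmentation model I", hep-ph/9910374.

[8] T. Menzo, "Conservation laws and effective hadronization models", arXiv:2602.12599.

[9] F.W.J. Olver et al. (eds), *NIST Handbook of Mathematical Functions* (Cambridge University Press, 2010), chapters 13 and 18.

[10] H. Takahashi, *Proc. Phys.-Math. Soc. Japan* **24**, 60 (1942); T.D. Lee, *Phys. Rev.* **D6**, 3617 (1972).

[11] Á. Baricz and M.E.H. Ismail, "Turán type inequalities for Tricomi confluent hypergeometric functions", arXiv:1110.4699.

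[12] D.R. Cox, *Renewal Theory* (Methuen, 1962); D.J. Daley and D. Vere-Jones, *An Introduction to the Theory of Point Processes*, vol. I (Springer, 2003), chapters 3 and 4.

[13] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975), Theorem 8.22.1.

[14] S. Karlin, *Total Positivity* (Stanford University Press, 1968).
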